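\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\new}{{\rm new}}
\newcommand{\dom}{{\rm dom}}

\begin{document}

\title{Nonproper Products and Maharam Algebras}
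\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $\omega^\omega$--bounding forcing has a proper product with
every proper forcing if and only if it is locally a Maharam algebra. For
bounding forcings generated by a real, one fixed Borel proper forcing
witnesses all the failures. We also construct a Borel, proper,
$\omega^\omega$--bounding forcing whose product with the Sacks forcing
collapses the continuum to $\aleph_0$.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite[XVII, 2.12]{Sh} found two proper forcing notions with a
nonproper product. Yoshinobu \cite{Yo} showed that every nontrivial extension
of the universe destroys the properness of some forcing, but this says
nothing about products, as it applies to Cohen extensions too. For definable
forcings there are positive results: Spinas \cite{Sp09} proved that finite
powers of the Laver and Miller forcings are proper, and Zapletal
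\cite[Section 5.2]{Za08} obtained proper products of suitably definable proper
idealized forcings which are $\omega^\omega$--bounding and preserve Baire
category. Ros{\l}anowski, Shelah and Spinas \cite{RSS} then refuted Zapletal's
conjecture that definability alone suffices. They built two Borel proper
creature forcings whose product collapses $\con$ to $\aleph_0$. Their factors
are tailored to each other, and the construction does not tell us which
forcings can occur in a nonproper product, or whether any classical one does.

We answer the first question for all $\omega^\omega$--bounding forcings, and
the second one affirmatively. In the second section we define a forcing $\bQ$
whose conditions, order and incompatibility relation are Borel. In the third
section we show that $\bQ$ is proper and we determine exactly when
$\bP\times\bQ$ is proper (Theorem \ref{exact}). In particular, the product of
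$\bQ$ with the Sacks forcing, with the Silver forcing, or with $\bQ$ itself
collapses $\con$ to $\aleph_0$. The fourth section contains the main result
(Theorem \ref{main}): {\em an $\omega^\omega$--bounding forcing $\bP$ has a
proper product with every proper forcing if and only if it is locally a
Maharam algebra, and if $\bP$ is generated by a real then it is enough to test
the product with $\bQ$.} No definability of $\bP$ is assumed. In the fifth
section we show that both factors of a collapsing product may be bounding.
There is a Borel proper bounding forcing $\bT$ such that $\bP\times\bT$
collapses $\con$ to $\aleph_0$ whenever $\bP$ has the Sacks property and adds
a new real (Theorem \ref{sacks}). We do not obtain a classification of
forcings which are not bounding. In the last section we show that $\bQ$ is not
a sufficient test for them, even among Borel forcings.

Several ideas come from earlier work. The forcing $\bQ$ is a Borel version of
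Todorcevic's forcing for open colourings with side conditions \cite{To89}.
Chodounsk\'y and Zapletal \cite[Section 2]{ChZa} studied the covering of new
anticliques of open graphs by old ones. They used the disjointness graph on
compact sets to show that this covering fails for a bounding forcing adding a
real which is not ccc over the ground model; Lemma \ref{inner} is theirs. The
proof of Proposition \ref{partner} combines the ideal based forcings of
Zapletal (see \cite[Section 4]{ChZa}) with the use of weak distributivity in
Balcar, Jech and Paz\'ak \cite{BJP} and Todorcevic \cite{To04}. The finite
sets of protected reals in $\bT$ were suggested by the Kumabe--Slaman forcing
(see \cite{ShSl}).
\medskip

\noindent {\bf Notation}\qquad As in \cite{RSS}, $p\leq q$ means that {\em $q$
is stronger than $p$}. The {\em cone\/} of $p$ is $\bP_{\geq p}=\{q:q\geq
p\}$. A forcing is {\em Borel\/} if its set of conditions and its (pre)order
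are Borel in a Polish space. The letters $\theta,\chi$ denote sufficiently
large regular cardinals.

Let $\cK$ be the space of nonempty compact subsets of $2^\omega$. We identify
it with the $\Pi^0_1$ class of nonempty pruned subtrees of $2^{<\omega}$. A
family $\cF\subseteq\cK$ is {\em linked\/} if any two of its members
intersect. An {\em open graph\/} on a space $X$ is an open, symmetric,
irreflexive $H\subseteq X^2$, and $A\subseteq X$ is an {\em anticlique\/} if
$A^2\cap H=\emptyset$. The closure of an anticlique is an anticlique.
\medskip

\noindent {\bf Forcing background:}\qquad We write {\em bounding\/} for
$\omega^\omega$--bounding. A forcing has the {\em Sacks property\/} if for
every $h:\omega\to\omega\setminus\{0\}$ tending to infinity and every name
$\dot f$ for a member of $\omega^\omega$, densely many conditions force
$(\forall m)(\dot f(m)\in S(m))$ for some $S\in\bV$ with $|S(m)|\leq h(m)$.
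Such forcings are bounding, and they include the Sacks and Silver forcings.

A name $\dot s$ for a member of $2^\omega$ {\em generates\/} $\bP$ if for each
$p\in\bP$ there is a Borel set $B$ such that some condition forces $\dot s\in
B$, and $\forces$ ``$\dot s\in B\Rightarrow p\in\dot G$''. Every quotient
${\rm Borel}(2^\omega)/I$ by a $\sigma$--ideal is generated by a real.

A forcing is {\em $\sigma$--finite cc\/} if it is a countable union of sets
containing no infinite antichain. A {\em Maharam algebra\/} is a complete
Boolean algebra with a strictly positive continuous submeasure. We call $\bP$
{\em locally Maharam\/} if for densely many $p$ the completion of $\bP_{\geq
p}$ is a Maharam algebra. Todorcevic \cite{To04} proved that a complete
Boolean algebra is Maharam if and only if it is weakly distributive and
$\sigma$--finite cc. For ccc algebras weak distributivity is the same as being
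bounding, so:
\begin{enumerate}
\item[$(\boxplus)$] a bounding forcing is locally Maharam if and only if
densely many of its conditions have $\sigma$--finite cc cones.
\end{enumerate}

\section{Collapsing with free sets}
The forcing $\bQ$ will colour compact sets by integers so that sets of the
same colour are disjoint. A real added by another forcing then lies in at most
one set of each colour. Fix a recursive coding of the objects below by members
of $2^\omega$.

\begin{definition}\label{Q}
\begin{enumerate}
\item Let $z\in(2^\omega)^\omega$. A set $K\in\cK$ is {\em free over $z$\/} if
every $\Pi^0_1(z)$ subset of $\cK$ containing $K$ has a member disjoint from
$K$.
\item A {\em marker\/} is a triple $t=(z,K,k)$, where $K$ is free over $z$ and
$k<\omega$. We call $k$ the {\em colour\/} of $t$.
\item For markers $t=(z,K,k)$ and $t'=(z',K',k')$ we write $t\prec t'$ if the
code of $t$ and all terms of $z$ are terms of $z'$.
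\item {\bf A condition} in $\bQ$ is a finite $\prec$--chain of markers in
which distinct markers of the same colour have disjoint compact sets. {\bf The
order} is inclusion.
\end{enumerate}
\end{definition}

The relation $\prec$ is transitive. It is irreflexive, because $K$ is not free
over $z$ when $\{K\}$ is $\Pi^0_1(z)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For each $z$, the sets which are not free over $z$ are covered by
countably many linked families. Hence all but countably many singletons are
free over $z$.
\item The forcing $\bQ$ and its incompatibility relation are Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Take the families $\{K\in C: K\mbox{ meets every member of }C\}$,
where $C$ ranges over the $\Pi^0_1(z)$ subsets of $\cK$. A linked family
contains at most one singleton.
\medskip

\noindent (2)\quad Let $C^z_e$ be the $e$-th $\Pi^0_1(z)$ subset of $\cK$. The
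set of $(z,K,L)$ with $L\in C^z_e$ and $K\cap L=\emptyset$ is
$\sigma$--compact, and so is its projection to the first two coordinates. Thus
freeness is Borel, and so is $\bQ$. Two conditions are compatible exactly when
their union is a condition.
\end{proof}

We say that $z$ is {\em above\/} $q\in\bQ$ if for each marker $t=(z',K',k')$
of $q$, the code of $t$ and all terms of $z'$ are terms of $z$. If $z$ is
above $q$, $K$ is free over $z$ and the colour $k$ does not occur in $q$, then
$q\cup\{(z,K,k)\}$ is a condition.

\begin{definition}\label{linked}
Let $\dot s$ be a $\bP$--name for a member of $2^\omega$ and let $p\in\bP$.
\begin{enumerate}
\item $K(\dot s,p)=\{x\in2^\omega:(\forall n)(p\not\forces\dot s\rest n\neq
x\rest n)\}$. This is the least closed set $K$ such that $p\forces\dot s\in
K$.
\item The name $\dot s$ is {\em $\sigma$--linked above $p$\/} if $\{K(\dot
s,p'):p'\geq p\}$ is a countable union of linked families.
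\item $\bP$ {\em has linked reals\/} if every such name is $\sigma$--linked
above densely many conditions.
\end{enumerate}
\end{definition}

\begin{proposition}\label{collapse}
Let $\bP$ be any forcing and $p_0\in\bP$. If $\dot s$ is not $\sigma$--linked
above any $p\geq p_0$, then $(p_0,\emptyset)$ forces in $\bP\times\bQ$ that
$2^\omega\cap\bV$ is countable.
\end{proposition}

\begin{proof}
Let $p\geq p_0$, $q\in\bQ$ and $c\in2^\omega$. Choose $z$ above $q$ with $c$
among its terms. By \ref{basic}(1) there is $p'\geq p$ such that $K=K(\dot
s,p')$ is free over $z$. If $k$ is a new colour, then
$(p',q\cup\{(z,K,k)\})$ is a condition forcing $\dot s\in K$.

So in the extension each old real is a term of $z$ for some marker $(z,K,k)$
which occurs in the generic filter and satisfies $s\in K$. Disjoint compact
sets remain disjoint in the extension, so there is at most one such marker for
each $k$.
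\end{proof}

\begin{example}\label{exsacks}
Every Sacks or Silver condition has uncountably many extensions with pairwise
disjoint sets of branches. Hence the generic real is not $\sigma$--linked
above any condition.
\end{example}

\begin{example}\label{exQ}
There is a $\bQ$--name for a real which is not $\sigma$--linked above any
condition.
\end{example}

\begin{proof}
Let $E$ be the set of binary strings of even length and identify $2^E$ with
$2^\omega$. For $x\in2^\omega$ put
\[K_x=\{f\in2^E:f(x\rest n)=x(n)\mbox{ for all even }n\}.\]
The map $x\mapsto K_x$ is one-to-one. For $x\neq y$ let $\Delta(x,y)$ be the
first place where they differ; then $K_x\cap K_y=\emptyset$ if and only if
$\Delta(x,y)$ is even. Note that a set on which $\Delta$ has constant parity
is nowhere dense.

For $k<\omega$ and $u\in2^{<\omega}$ let $\dot s(k,u)=1$ if a marker
$(z,K_x,k)$ with $u\subseteq x$ occurs in the generic filter, and $\dot
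s(k,u)=0$ otherwise. Given $q\in\bQ$, fix $z$ above $q$ and a new colour $k$.
By \ref{basic}(1), the set $Y$ of those $x$ for which $K_x$ is free over $z$
is comeager. For $x\in Y$ let $q_x=q\cup\{(z,K_x,k)\}$. If $x,y\in Y$,
$\Delta(x,y)$ is odd and $u=y\rest(\Delta(x,y)+1)$, then $q_y\forces\dot
s(k,u)=1$ and $q_x\forces\dot s(k,u)=0$. Hence $K(\dot s,q_x)\cap K(\dot
s,q_y)=\emptyset$. Therefore $\{x\in Y:K(\dot s,q_x)\in\cF\}$ is nowhere dense
for each linked $\cF$, and countably many such sets cannot cover $Y$.
\end{proof}

\section{Properness from linked reals}
We now show that Proposition \ref{collapse} describes the only way in which
the product of $\bQ$ and a proper forcing can fail to be proper. For $\bar
K,\bar L\in\cK^n$, $n\geq1$, write $\bar K\perp\bar L$ if $K_i\cap
L_i=\emptyset$ for all $i<n$. This is an open graph on $\cK^n$.

\begin{lemma}\label{chain}
Suppose that $t_i=(z_i,K_i,k_i)$ are markers, $t_0\prec\ldots\prec t_{n-1}$,
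and $C\subseteq\cK^n$ is a $\Pi^0_1(z_0)$ set containing $\bar K=\langle
K_i:i<n\rangle$. Then $\bar L\perp\bar K$ for some $\bar L\in C$.
\end{lemma}

\begin{proof}
For $n=1$ this is the definition of freeness. Let $n>1$. Since $z_{n-1}$
computes $z_0,K_0,\ldots,K_{n-2}$, the section
$\{L:(K_0,\ldots,K_{n-2},L)\in C\}$ is $\Pi^0_1(z_{n-1})$. It contains
$K_{n-1}$, so it has a member $L$ disjoint from $K_{n-1}$. Choose a clopen
$U\supseteq L$ disjoint from $K_{n-1}$. By compactness, the set
\[C^*=\{(L_0,\ldots,L_{n-2}):(\exists L'\subseteq U)((L_0,\ldots,L_{n-2},L')
\in C)\}\]
is $\Pi^0_1(z_0)$, and it contains $(K_0,\ldots,K_{n-2})$. Apply the inductive
hypothesis to $C^*$ and append a witness $L'\subseteq U$.
\end{proof}

\begin{theorem}\label{exact}
For a proper forcing $\bP$ the following are equivalent.
\begin{enumerate}
\item $\bP\times\bQ$ is proper.
\item No condition of $\bP\times\bQ$ forces that $2^\omega\cap\bV$ is
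countable.
\item $\bP$ has linked reals.
\item For every open graph on a second countable space $X$, $\bP$ forces that
each anticlique consisting of ground model points of $X$ is covered by a
countable sequence of anticliques which belongs to $\bV$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ is
Proposition \ref{collapse}.
\medskip

\noindent $(3)\Rightarrow(4)$\quad Let $H$ be the graph and $\dot A$ a name
for an anticlique. Fix a countable base of $X$, and for a basic set $W$ let
$\dot s(W)=1$ if $\dot A\cap W\neq\emptyset$ and $\dot s(W)=0$ otherwise. For
densely many $p_0$ we may write $\{K(\dot s,p):p\geq p_0\}=\bigcup_m\cF_m$
with each $\cF_m$ linked. Put
\[C_m=\{x\in X:(\exists p\geq p_0)(K(\dot s,p)\in\cF_m\ \&\ p\forces x\in\dot
A)\}.\]
Then $p_0\forces\dot A\subseteq\bigcup_mC_m$. Suppose that $x,y\in C_m$, as
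witnessed by $p,p'$, and $(x,y)\in H$. Take basic sets $W\ni x$ and $W'\ni y$
with $W\times W'\subseteq H$. Then $p\forces\dot s(W')=0$ and $p'\forces\dot
s(W')=1$, so $K(\dot s,p)\cap K(\dot s,p')=\emptyset$, a contradiction. Thus
each $C_m$ is an anticlique.
\medskip

\noindent $(4)\Rightarrow(1)$\quad Let $N\prec\cH(\chi)$ be countable,
$\bP\in N$ and $(p,q)\in N\cap(\bP\times\bQ)$. Take an $(N,\bP)$--generic
$p^*\geq p$. Let $z_0$ enumerate $N\cap2^\omega$ and let $t_0=(z_0,K_0,k_0)$
be a marker whose colour does not occur in $q$. We show that
$(p^*,q\cup\{t_0\})$ is $(N,\bP\times\bQ)$--generic.

Let $D\in N$ be open dense and let $(p',r)\in D$ be stronger than
$(p^*,q\cup\{t_0\})$. A marker belongs to $N$ if and only if it is $\prec
t_0$. Hence $r=r^-\cup\{t_0,\ldots,t_{n-1}\}$, where $r^-=r\cap N$ and
$t_0\prec\ldots\prec t_{n-1}$. Write $t_i=(z_i,K_i,k_i)$. Choose clopen sets
$U_i\supseteq K_i$ so that $U_i\cap U_j=\emptyset$ whenever $i\neq j$ and
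$k_i=k_j$.

Let $G\subseteq\bP$ be generic with $p'\in G$. In $\bV[G]$ let $A$ be the set
of all $\bar K'\in(\cK^n)^{\bV}$ with $K'_i\subseteq U_i$ for which there is
$(p'',r')\in D$ such that
\[p''\in G\quad\mbox{ and }\quad r'=r^-\cup\{(z'_i,K'_i,k_i):i<n\}\mbox{ for
some }z'_0,\ldots,z'_{n-1}.\]
Then $\bar K\in A$, and $A$ has a name in $N$.

\begin{claim}
There is $\bar L\in A$ such that $\bar L\perp\bar K$.
\end{claim}

\begin{proof}[Proof of the Claim]
The set $A^*=\{\bar K'\in A:(\forall\bar L\in A)\neg(\bar L\perp\bar K')\}$ is
an anticlique with a name in $N$. By (4) and the genericity of $p^*$, it is
covered by a sequence of anticliques which belongs to $N$. We may assume that
they are closed. Each of them is coded by a real from $N$, so it is
$\Pi^0_1(z_0)$, and by Lemma \ref{chain} it does not contain $\bar K$. Hence
$\bar K\notin A^*$.
\end{proof}

Choose clopen sets $W_i\supseteq L_i$ with $W_i\cap K_i=\emptyset$. By the
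elementarity of $N[G]$, some $\bar K'\in A$ with $K'_i\subseteq W_i$ (for
$i<n$) has a witness $(p'',r')$ in $D\cap N[G]=D\cap N$. All markers of $r'$
are $\prec t_0$ and $r^-\subseteq r'$, so $r\cup r'$ is a chain. If $k_i=k_j$,
then $K'_i\cap K_j=\emptyset$: for $i\neq j$ use $U_i$ and $U_j$, and for
$i=j$ use $W_i$. Thus $r\cup r'\in\bQ$. Since $p',p''\in G$, the condition
$(p',r)$ is compatible with $(p'',r')\in D\cap N$.
\end{proof}

\begin{corollary}\label{Qproper}
The Borel forcing $\bQ$ is proper. Its product with the Sacks forcing, with
the Silver forcing, or with itself collapses $\con$ to $\aleph_0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{exact} to the trivial forcing. Then use Proposition
\ref{collapse} with Examples \ref{exsacks} and \ref{exQ}.
\end{proof}

\section{Bounding factors}
For a bounding forcing generated by a real, Definition \ref{linked} turns out
to be a chain condition.

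\begin{lemma}[{See \cite[Section 2]{ChZa}}]\label{inner}
If $\bP$ is bounding, $B\subseteq2^\omega$ is Borel and $p\forces\dot s\in B$,
then $K(\dot s,p')\subseteq B$ for some $p'\geq p$.
\end{lemma}

\begin{proof}
Write $B$ as the projection of a closed set $F\subseteq2^\omega\times
\omega^\omega$. By Shoenfield absoluteness this persists to the extension, so
$p\forces(\dot s,\dot y)\in F$ for some name $\dot y$. Take $p'\geq p$ and
$g\in\omega^\omega$ such that $p'\forces\dot y\leq g$. The projection of
$\{(x,y)\in F:y\leq g\}$ is a compact subset of $B$, and $p'$ forces $\dot s$
into it.
\end{proof}

\begin{lemma}\label{sigma}
Assume that $\bP$ is bounding, $\dot s$ generates $\bP$, and $\dot s$ is
$\sigma$--linked above $p$. Then $\bP_{\geq p}$ is a countable union of sets
of pairwise compatible conditions.
\end{lemma}

\begin{proof}
Let $\{K(\dot s,p'):p'\geq p\}=\bigcup_m\cF_m$ with each $\cF_m$ linked, and
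let $I$ be the $\sigma$--ideal of Borel sets $B$ such that $p\forces\dot
s\notin B$. Say that a Borel set $B$ is {\em $m$--large\/} if for every $E\in
I$ the set $B\setminus E$ includes a member of $\cF_m$.

Every Borel set $B\notin I$ is $m$--large for some $m$. Otherwise choose
counterexamples $E_m\in I$. Then $B\setminus\bigcup_mE_m\notin I$, so by Lemma
\ref{inner} this set includes a member of some $\cF_m$, contrary to the choice
of $E_m$. Also, if $B$ and $B'$ are $m$--large then $B\cap B'\notin I$, as
otherwise $B\setminus B'$ and $B'\setminus B$ would include disjoint members
of $\cF_m$.

For each $p'\geq p$ choose a Borel set $B_{p'}\notin I$ such that $\forces$
``$\dot s\in B_{p'}\Rightarrow p'\in\dot G$''. If $B_{p'}$ and $B_{p''}$ are
both $m$--large, then some condition forces $\dot s\in B_{p'}\cap B_{p''}$,
and hence $p'$ and $p''$ are compatible.
\end{proof}

When $\bP$ is not generated by a real we give up the definability of the
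second factor, and we colour the conditions of $\bP$ themselves.

\begin{proposition}\label{partner}
Assume that $\bP$ is bounding and no cone of $\bP$ is $\sigma$--finite cc.
Then there is a proper forcing $\bR$ such that $\bP\times\bR$ collapses
$\omega_1$.
\end{proposition}

\begin{proof}
Let $\cJ$ be the $\sigma$--ideal generated by the subsets of $\bP$ which
contain no infinite antichain. By the assumption, no cone is in $\cJ$. A {\em
model\/} will mean a countable $N\prec\cH(\theta)$ with $\bP,\cJ\in N$. A
condition $p$ is {\em $N$--free\/} if
\begin{enumerate}
\item[(i)] $p\notin\bigcup(\cJ\cap N)$, and
\item[(ii)] $p$ is compatible with only finitely many members of each
countable antichain which belongs to $N$.
\end{enumerate}
The $N$--free conditions are dense. Indeed, enumerate the countable antichains
from $N$, and enumerate each of them. Let $\dot f(j)$ be the index of the
member of the $j$-th antichain which is in the generic filter, or $0$ if there
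is none. Any condition forcing a ground model bound on $\dot f$ satisfies
(ii), and so do its extensions. One of these extensions satisfies (i), because
$\bigcup(\cJ\cap N)\in\cJ$.

A condition in $\bR$ is a finite set of triples $(N,p,k)$, where $N$ is a
model, $p$ is $N$--free and $k<\omega$. For any two distinct triples we demand
that one of them belongs to the model of the other, and that their conditions
are incompatible if their colours $k$ are equal. The order is inclusion.

Given $(p,q)\in\bP\times\bR$ and $\alpha<\omega_1$, take a model $N$
containing $q$ and $\alpha$, an $N$--free $p'\geq p$ and a new colour $k$, and
pass to $(p',q\cup\{(N,p',k)\})$. So in the extension $\omega_1^{\bV}$ is
covered by the models of those triples $(N,p',k)$ of the $\bR$--generic for
which $p'$ is in the $\bP$--generic. There is at most one such triple for each
$k$, and thus $\omega_1$ is collapsed.

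To see that $\bR$ is proper, let $M\prec\cH(\chi)$ be countable with
$\bP,\theta,\bR\in M$, and let $q\in\bR\cap M$. Put $N_0=M\cap\cH(\theta)$,
and choose an $N_0$--free $p_0$ and a new colour $k_0$. Let $D\in M$ be open
dense and let $r\in D$ extend $q\cup\{(N_0,p_0,k_0)\}$. Write
\[r=r^-\cup\{(N_j,p_j,k_j):j<n\},\qquad r^-=r\cap N_0,\quad
N_0\in\ldots\in N_{n-1}.\]
Let $A_n$ be the set of all $\bar p'\in\bP^n$ such that
$r^-\cup\{(N'_j,p'_j,k_j):j<n\}\in D$ for some $N'_0,\ldots,N'_{n-1}$. By
downward induction on $j<n$ put
\[A_j=\big\{\sigma\in\bP^j:\{p':\sigma\conc\langle p'\rangle\in
A_{j+1}\}\notin\cJ\big\}.\]
All these sets belong to $N_0$. By downward induction $\langle
p_i:i<j\rangle\in A_j$, since the section of $A_{j+1}$ at $\langle
p_i:i<j\rangle$ belongs to $N_j$ and contains the $N_j$--free condition $p_j$.
In particular $\langle\rangle\in A_0$.

Suppose that $j<n$ and $\sigma\in A_j\cap N_0$. The section of $A_{j+1}$ at
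$\sigma$ is not in $\cJ$, so it includes a countably infinite antichain
belonging to $N_0$. By (ii), some member of this antichain is incompatible
with all of $p_0,\ldots,p_{n-1}$, and this member is in $N_0$. In $n$ steps we
obtain $\bar p'\in A_n\cap N_0$ such that each $p'_j$ is incompatible with
each $p_i$. If $r'\in D\cap M$ witnesses $\bar p'\in A_n$, then $r\cup
r'\in\bR$. So $q\cup\{(N_0,p_0,k_0)\}$ is $(M,\bR)$--generic.
\end{proof}

\begin{theorem}\label{main}
For a bounding forcing $\bP$ the following are equivalent.
\begin{enumerate}
\item $\bP\times\bR$ is proper for every proper $\bR$.
\item $\bP\times\bR$ preserves $\omega_1$ for every proper $\bR$.
\item $\bP$ is locally Maharam.
\end{enumerate}
If $\bP$ is generated by a real and these statements fail, then $\bP\times\bQ$
collapses $\con$ to $\aleph_0$ above some condition.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear. Assume (3) and let $\bR$ be
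proper. A set contains no infinite antichain exactly when the tree of its
finite sequences of pairwise incompatible members is well founded, and this is
absolute. Hence a $\sigma$--finite cc cone $\bP_{\geq p}$ remains ccc after
forcing with $\bR$, and so $\bR\times\bP_{\geq p}$ is proper. By $(\boxplus)$
such $p$ are dense, and (1) follows.

If (3) fails, then by $(\boxplus)$ there is $p_0$ such that no $p\geq p_0$ has
a $\sigma$--finite cc cone. Proposition \ref{partner}, applied to $\bP_{\geq
p_0}$, shows that (2) fails. If in addition $\dot s$ generates $\bP$, then by
Lemma \ref{sigma} it is not $\sigma$--linked above any $p\geq p_0$, and
Proposition \ref{collapse} applies.
\end{proof}

\section{A bounding partner for the Sacks forcing}
To obtain a bounding second factor, we replace the finite conditions of $\bQ$
by finitely branching trees of finite colourings. The side conditions give way
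to finite sets of reals which the later compact sets have to avoid.

\begin{definition}
\begin{enumerate}
\item An {\em item\/} is a triple $(K,k,c)\in\cK\times\omega\times2^\omega$;
its colour is $k$. A {\em pattern\/} is a pair $\sigma=(A_\sigma,F_\sigma)$,
where $F_\sigma\subseteq2^\omega$ is finite and $A_\sigma$ is a finite set of
items in which distinct items of the same colour have disjoint compact sets.
\item For patterns $\sigma,\tau$ let
$\new(\sigma,\tau)=\bigcup\{K:(K,k,c)\in A_\tau\setminus A_\sigma\}$. We write
$\sigma\leq\tau$ if $A_\sigma\subseteq A_\tau$, $F_\sigma\subseteq F_\tau$ and
$\new(\sigma,\tau)\cap F_\sigma=\emptyset$. This is a partial order.
\item Let $T\subseteq\omega^{<\omega}$ be a nonempty finitely branching tree
without maximal nodes, labelled by patterns $\sigma^T_t=(A^T_t,F^T_t)$ which
increase along its branches. A node $t$ is {\em $n$--wide\/} if for every
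$X\subseteq2^\omega$ with $|X|\leq n$ it has an immediate successor $t'$ such
that $\new(\sigma^T_t,\sigma^T_{t'})\cap X=\emptyset$.
\item {\bf A condition} in $\bT$ is such a labelled tree in which, for each
$n$, all but finitely many nodes are $n$--wide.
\item {\bf The order}: $T\leq S$ if there is a map $f:S\to T$ preserving
lengths and inclusion such that $\sigma^T_{f(u)}\leq\sigma^S_u$ for all $u\in
S$.
\end{enumerate}
\end{definition}

By the compactness of $(2^\omega)^n$, a node $t$ is $n$--wide if and only if
\begin{enumerate}
\item[$(\circledast)$] for all sufficiently large $l$, every union of at most
$n$ basic clopen sets $[v]$, $v\in2^l$, is disjoint from
$\new(\sigma^T_t,\sigma^T_{t'})$ for some immediate successor $t'$ of $t$.
\end{enumerate}
By K\"onig's Lemma, $T\leq S$ holds as soon as for each $m$ there is a
suitable map on the nodes of length at most $m$. These two remarks show that
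$\bT$ is Borel.

We need two operations. For $t\in T$ let $T^{[t]}=\{u:t\conc u\in T\}$, where
$u$ is labelled by $\sigma^T_{t\conc u}$. Then $T\leq T^{[t]}$, as witnessed
by $u\mapsto(t\conc u)\rest|u|$. Next, suppose that all nodes of $T$ are
$n$--wide and $|X|\leq n$. Let $T+X$ consist of those $t\in T$ for which
$\new(\sigma^T_{\langle\rangle},\sigma^T_t)\cap X=\emptyset$, where $t$ is
labelled by $(A^T_t,F^T_t\cup X)$. This tree has no maximal nodes, and each of
its nodes which is $(m+n)$--wide in $T$ is $m$--wide in $T+X$. So $T+X$ is a
condition, and the inclusion map witnesses $T\leq T+X$.

\begin{lemma}\label{step}
Let $D\subseteq\bT$ be open dense and suppose that all nodes of $T\in\bT$ of
length at least $n$ are $n$--wide. Then there is $T'\geq T$ such that
\begin{enumerate}
\item[(a)] $T'$ and $T$ have the same nodes of length at most $n$, with the
same labels;
\item[(b)] in $T'$ the nodes of length $n$ are $n$--wide and all longer nodes
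are $(n+1)$--wide;
\item[(c)] $(T')^{[t]}\in D$ for all $t\in T'$ of length $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\in T$ of length $n$. We identify a tuple $X\in(2^\omega)^n$ with its
range. For each $X$ choose $S\in D$ stronger than $T^{[t]}+X$, as witnessed by
a map $g$. Then choose $u\in S$ with $|u|\geq1$ so long that all nodes of
$S_X=S^{[u]}$ are $(n+1)$--wide. We have $S_X\in D$, and the label $\tau_X$ of
the root of $S_X$ satisfies
\[\tau_X\geq(A^T_t,F^T_t\cup X)\geq\sigma^T_t.\]
In particular $X\cap\new(\sigma^T_t,\tau_X)=\emptyset$. Thus the open sets
\[\{X'\in(2^\omega)^n:X'\cap\new(\sigma^T_t,\tau_X)=\emptyset\}\]
cover $(2^\omega)^n$. Take a finite subcover, given by $X_0,\ldots,X_j$, and
replace the part of $T$ strictly above $t$ by copies of
$S_{X_0},\ldots,S_{X_j}$ rooted at $t\conc\langle0\rangle,\ldots,t\conc\langle
j\rangle$. The node $t$ is then $n$--wide.

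Doing this for each $t$ gives a condition $T'$ satisfying (a)--(c). To witness
$T\leq T'$, fix the nodes of length at most $n$ and send $t\conc\langle
i\rangle\conc v$ to $(t\conc g(u\conc v))\rest(n+1+|v|)$, where $g$ and $u$
were chosen for $X_i$.
\end{proof}

\begin{theorem}\label{sacks}
The Borel forcing $\bT$ is proper and bounding. If $\bP$ has the Sacks
property and $\forces_{\bP}\dot s\in2^\omega\setminus\bV$, then $\bP\times\bT$
collapses $\con$ to $\aleph_0$. In particular, this holds for the Sacks and
Silver forcings.
\end{theorem}

\begin{proof}
Let $T_0\in\bT$ and let $D_n$ (for $n<\omega$) be open dense. Every node is
$0$--wide, so we may inductively apply Lemma \ref{step} to $T_n,D_n,n$ to get
$T_{n+1}$. Let $T_\omega$ be the labelled tree which agrees with $T_n$ up to
length $n$, for all $n$. Its nodes of length $n$ are $n$--wide, so
$T_\omega\in\bT$. By the remark on K\"onig's Lemma, $T_\omega\geq T_n$ for all
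$n$. If $f$ witnesses $T_{n+1}\leq S$ and $u\in S$ has length $n+1$, then
$S^{[u]}$ is stronger than both $S$ and $T_{n+1}^{[f(u)]}$. Hence the finite
set
\[\{T_{n+1}^{[t]}:t\in T_{n+1},\ |t|=n+1\}\subseteq D_n\]
is predense above $T_\omega$. Letting $D_n$ decide the $n$-th value of a name
for a member of $\omega^\omega$, we see that $\bT$ is bounding. Letting the
$D_n$ list the open dense sets of a countable $N\prec\cH(\chi)$ and choosing
each $T_n$ in $N$, we see that $\bT$ is proper.

\begin{claim}
For every $(p,T)\in\bP\times\bT$ and $c\in2^\omega$ there are
$(p',T')\geq(p,T)$ and an item $(K,k,c)\in A^{T'}_{\langle\rangle}$ such that
$p'\forces\dot s\in K$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $w(m)$ be the largest $n\leq m$ such that all nodes of $T$ of length $m$
are $n$--wide. Then $w(m)\to\infty$. Choose $l_m$ which works in
$(\circledast)$ for $n=w(m)$ and all nodes of length $m$. Put
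$h(m)=\max\{1,\lfloor w(m)/2\rfloor\}$, and fix $m_0$ such that $w(m)\geq2$
for all $m\geq m_0$.

The set $C=\bigcup_{t\in T}F^T_t$ is countable, so $\forces\dot s\notin C$.
Apply the Sacks property to the function $m\mapsto\dot s\rest l_m$, and then
apply Lemma \ref{inner}. This gives $p'\geq p$ such that $K=K(\dot s,p')$ is
disjoint from $C$ and, for each $m$, is covered by at most $h(m)$ sets $[v]$
with $v\in2^{l_m}$. Consequently:
\begin{enumerate}
\item[$(*)$] if $t\in T$, $|t|=m\geq m_0$ and $|X|\leq h(m)$, then $t$ has an
immediate successor $t'$ with $\new(\sigma^T_t,\sigma^T_{t'})\cap(K\cup
X)=\emptyset$.
\end{enumerate}
Take $t_0\in T$ of length $m_0$ and a colour $k$ which does not occur in
$A^T_{t_0}$. Let
\[T'=\{u:t_0\conc u\in T\ \&\ \new(\sigma^T_{t_0},\sigma^T_{t_0\conc u})\cap
K=\emptyset\},\]
and label $u$ by $(A^T_{t_0\conc u}\cup\{(K,k,c)\},F^T_{t_0\conc u})$. This is
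a pattern, because the items of colour $k$ in $A^T_{t_0\conc u}$ are not in
$A^T_{t_0}$ and so their compact sets miss $K$. The labels increase along
branches. By $(*)$, the tree $T'$ has no maximal nodes and each $u\in T'$ is
$h(m_0+|u|)$--wide, so $T'\in\bT$. Since $K\cap C=\emptyset$, the inclusion
map witnesses $T^{[t_0]}\leq T'$.
\end{proof}

In the extension by $\bP\times\bT$, consider the items which occur at the
roots of the conditions in the $\bT$--generic filter. Any two of them lie in a
common pattern, so for each colour $k$ at most one such item $(K,k,c)$
satisfies $s\in K$. By the Claim, each $c\in2^\omega\cap\bV$ occurs in an item
with this property. Hence $2^\omega\cap\bV$ is countable.
\end{proof}

\section{Without bounding}
The Cohen forcing has a proper product with every proper forcing and it is not
locally Maharam, so Theorem \ref{main} needs its hypothesis. One might still
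hope that a Borel forcing which has a proper product with $\bQ$ has a proper
product with every Borel proper forcing. This is false.

\begin{definition}
\begin{enumerate}
\item A {\em generic pair\/} is $u=(z,x)\in(2^\omega)^\omega\times2^\omega$
with the following property. For each $i<2$ and each infinite sequence,
arithmetic in $z$, of pairwise disjoint nonempty finite subsets of $\omega$,
the function $x$ is constantly $i$ on infinitely many terms of the sequence.
\item For generic pairs $u=(z,x)$ and $u'=(z',x')$ we write $u\prec u'$ if the
code of $u$ and all terms of $z$ are terms of $z'$. In this case
$e(u,u')=x'(j)$, where $j$ is the first place at which the code of $u$ occurs
in $z'$.
\item For $i<2$, a condition in $\bQ_i$ is a function $q$ from a finite
$\prec$--chain of generic pairs to $\omega$ such that $u\prec u'$ and
$q(u)=q(u')$ imply $e(u,u')=i$. The order is inclusion.
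\end{enumerate}
\end{definition}

For each $z$, comeager many $x$ make $(z,x)$ a generic pair. No such $x$ is
arithmetic in $z$, so $\prec$ is a strict partial order. The forcings $\bQ_i$
are Borel, and two conditions are compatible exactly when their union is a
condition.

\begin{proposition}
The forcings $\bQ_0\times\bQ$ and $\bQ_1\times\bQ$ are proper, but
$\bQ_0\times\bQ_1$ collapses $\con$ to $\aleph_0$.
\end{proposition}

\begin{proof}
Fix $i<2$, a countable $N\prec\cH(\chi)$ and $q\in\bQ_i\cap N$. Let
$u_0=(z_0,x_0)$ be a generic pair such that $z_0$ enumerates $N\cap2^\omega$,
and let $q^*$ extend $q$ by giving $u_0$ a new value.

\begin{claim}
Suppose that $r\geq q^*$, $E\in N$, $E\subseteq\bQ_i$, and some $r^*\in E$
satisfies $r^*\cap N=r\cap N$. Then $r$ is compatible with a member of $E\cap
N$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $r^-=r\cap N$. If $r^*=r^-$ there is nothing to prove, so assume
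otherwise. For each countable $Z\in N$, the condition $r^*$ is a member of $E$
which properly extends $r^-$ by pairs lying outside $Z$. By elementarity such
a member exists for every countable $Z$. So there is a sequence $\langle
q_m:m<\omega\rangle\in N$ of members of $E$ extending $r^-$ such that the sets
$v_m=\dom(q_m)\setminus\dom(r^-)$ are nonempty and pairwise disjoint.

Let $u_0\prec\ldots\prec u_{l-1}$ list $\dom(r)\setminus N$, where
$u_a=(z_a,x_a)$. The sequence $\langle v_m:m<\omega\rangle$ is coded by a term
of each $z_a$. Put $J_0=\omega$ and
\[J_{a+1}=\{m\in J_a:e(u,u_a)=i\mbox{ for all }u\in v_m\}.\]
Suppose that $J_a$ is infinite and arithmetic in $z_a$. For $m\in J_a$ take
the set of first places in $z_a$ of the codes of members of $v_m$. These sets
form a pairwise disjoint sequence arithmetic in $z_a$, so $J_{a+1}$ is
infinite. It is arithmetic in $u_a$, and hence in $z_{a+1}$ if $a+1<l$. Thus
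$J_l\neq\emptyset$, and $r\cup q_m\in\bQ_i$ for $m\in J_l$.
\end{proof}

Taking for $E$ an open dense set and $r^*=r\in E$, we see that $q^*$ is
$(N,\bQ_i)$--generic. So $\bQ_i$ is proper. Now let $\dot s\in N$ be a name
for a real, and let $r,r^*\geq q^*$ satisfy $r\cap N=r^*\cap N$. If $K(\dot
s,r)$ and $K(\dot s,r^*)$ were disjoint, there would be a clopen $U$ such that
$r^*\forces\dot s\in U$ and $r\forces\dot s\notin U$. This contradicts the
Claim for $E=\{r':r'\forces\dot s\in U\}$. There are only countably many
possibilities for $r\cap N$, so $\dot s$ is $\sigma$--linked above $q^*$.
Hence $\bQ_i$ has linked reals, and $\bQ_i\times\bQ$ is proper by Theorem
\ref{exact}.

Given $(q_0,q_1)\in\bQ_0\times\bQ_1$ and $c\in2^\omega$, choose a generic pair
$(z,x)$ which is $\prec$--above both domains and has $c$ among the terms of
$z$. Add it to both conditions with new values. So each old real is a term of
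the first coordinate of a pair on which both generic functions are defined.
Two such pairs $u\prec u'$ cannot get the same value under both functions, as
$e(u,u')$ would then be both $0$ and $1$. Therefore there are only countably
many of these pairs.
\end{proof}

\begin{remark}
Two questions are left open. Can the proper forcing witnessing the failure of
\ref{main}(1) always be chosen to be bounding? Theorem \ref{sacks} gives this
only for forcings which have the Sacks property and add a real. And is $\bQ$ a
sufficient test, with respect to Borel proper partners, for the definable
proper forcings ${\rm Borel}(2^\omega)/I$ which add unbounded reals?
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJP} B. Balcar, T. Jech and T. Paz\'ak, {\em Complete ccc Boolean
algebras, the order sequential topology, and a problem of von Neumann}, Bull.
London Math. Soc. {\bf 37} (2005), 885--898.

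\bibitem{ChZa} D. Chodounsk\'y and J. Zapletal, {\em Why Y-c.c.}, Ann. Pure
Appl. Logic {\bf 166} (2015), 1123--1149; arXiv:1409.4596.

\bibitem{RSS} A. Ros{\l}anowski, S. Shelah and O. Spinas, {\em Nonproper
products}, Bull. London Math. Soc. {\bf 44} (2012), 299--310; arXiv:0905.0526.

\bibitem{Sh} S. Shelah, {\em Proper and Improper Forcing}, 2nd ed., Springer,
1998.

\bibitem{ShSl} R. Shore and T. Slaman, {\em Defining the Turing jump}, Math.
Res. Lett. {\bf 6} (1999), 711--722.

\bibitem{Sp09} O. Spinas, {\em Proper products}, Proc. Amer. Math. Soc. {\bf
137} (2009), 2767--2772.

\bibitem{To89} S. Todorcevic, {\em Partition Problems in Topology}, Contemp.
Math. 84, Amer. Math. Soc., 1989.

\bibitem{To04} S. Todorcevic, {\em A problem of von Neumann and Maharam about
algebras supporting continuous submeasures}, Fund. Math. {\bf 183} (2004),
169--183.

\bibitem{Yo} Y. Yoshinobu, {\em Fragility of properness}, RIMS
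K\^oky\^uroku 2198.

\bibitem{Za08} J. Zapletal, {\em Forcing Idealized}, Cambridge Tracts in Math.
174, Cambridge Univ. Press, 2008.

\end{thebibliography}

\end{document}
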